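\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\mbar}{\overline{M}_{0,n}}
\newcommand{\Teich}{\mathcal{T}}

\numberwithin{equation}{section}
\newenvironment{Stmt}[1]{\par\vspace{0.4cm}\refstepcounter{equation}\noindent
\textbf{(\theequation)}\ \textsc{#1:}\ \itshape}{\par\vspace{0.4cm}}
\newenvironment{Pf}[1][Proof]{\par\noindent\textsc{#1:} }{\quad$\blacksquare$\par\vspace{0.4cm}}

\title{Leakage-free gates and conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We use the holomorphic geometry of bundles of conformal blocks to decide which braids preserve the computational subspace of a topological quantum computer. We prove the conjecture that no braid of Fibonacci anyons entangles two qubits without leakage, for both the three-anyon and the four-anyon encoding. The obstruction comes from Hodge theory and is not a consequence of universality: $SU(2)_{10}$ anyons admit a universal set of braiding gates with no leakage at all.
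\end{abstract}

\section{Introduction}

This paper compares two roles played by the same braid group representations. (i) For an anyon $X$, the braid group $B_m$ acts unitarily on the space $V^m_a=\Hom(a,X^{\otimes m})$ of states of total charge $a$. Two registers placed side by side occupy a subspace
\begin{equation}\label{code}
W \ = \ V^l_a\otimes V^m_b \ \subset \ V^{l+m}_c .
\end{equation}
A braid in $B_{l+m}$ is \emph{leakage-free} if it preserves $W$. It is then \emph{entangling} unless it acts on $W$ as a product $A\otimes B$, possibly followed by an exchange of the factors. (ii) The spaces $V^m_a$ are spaces of conformal blocks, and the representations are the monodromy of flat parabolic bundles over moduli spaces of pointed rational curves. Sewing determines these bundles along the boundary, and hence determines their Chern classes. \medskip

The Fibonacci anyon $\tau$ has fusion rule $\tau\otimes\tau=1\oplus\tau$, and a qubit is usually stored in $V^3_\tau$ or in $V^4_1$. Its braids approximate every gate \cite{FLW1}, but it is a long-standing question whether any of them is exactly leakage-free and entangling. Cui, Tian, Vasquez, Wang and Wong \cite{Cui} conjectured that none is. They also conjectured (\cite{Cui}, Section 5.1) that no anyon which is universal for braiding has such a gate, for any two identical registers. We use the second viewpoint to prove the first conjecture, and sewing to disprove the second.

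\begin{Stmt}{Theorem}\label{main}

(A) For Fibonacci anyons, suppose that $l+m\leq 8$, or that $l+m=9$ and $c=1$. Then no leakage-free braid is entangling. This covers two three-anyon qubits, with either total charge, and two four-anyon qubits.

(B) Let $k\geq 10$ and $k\equiv 2 \pmod 8$. The spin $\frac12$ anyon of $SU(2)_k$ has a leakage-free entangling braid on two identical registers. Moreover, for every $N$ one can encode $N$ qubits in $2N+(k-2)/2$ such anyons so that the braids which exactly preserve the code have dense image in $PU(2^N)$.
\end{Stmt}

\noindent The previous evidence for (A) was computational \cite{Cui}. Most recently Fedin and Morozov \cite{FM}, who record the question as open, searched all positive six-strand words up to length $21$ and special families up to length $72$. They also used Galois conjugation to bound non-zero leakage from below. Entangling Fibonacci gates were known with arbitrarily small leakage \cite{CZB,Cui}, and with none if measurements are allowed \cite{BL}. The anyons in (B) are universal for braiding by \cite{FLW2}. (The stronger requirement that \emph{every} braid be leakage-free is studied in \cite{AS}.) We make no claim about Fibonacci encodings with more anyons, or with ancillas.

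Smith \cite{Smith} linearised families of curves by a modular functor and studied their monodromy through the resulting holomorphic bundles. He observed that monodromy which preserves a subvariety of the projectivised blocks also preserves its ``restriction kernel'', the space of linear forms vanishing on it. He also computed first Chern classes by applying sewing to test curves in the boundary. We use the second device in one step of proving a statement which resembles a converse to the first: a braid which preserves $W$ must preserve a boundary stratum in a cover of moduli space. The Hodge structures involved are due to Godfard \cite{G1,G2}. The closest earlier work is that of Deroin and March\'e \cite{DM}, who used characteristic classes to show that five small Fibonacci representations uniformise ball quotients.

Section 2 collects background. Section 3 proves a Torelli theorem in weight three and deduces (A), assuming a Chern class computation which is carried out in Section 4. Section 5, which can be read independently, proves (B).

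\section{Background}

Fix a sphere with $n\geq4$ marked points. Let $\Gamma$ be its mapping class group, $P\subset\Gamma$ the pure subgroup, and $T_\gamma$ the positive Dehn twist about $\gamma$. A \emph{multicurve} is a set of disjoint, non-isotopic simple closed curves, each with at least two marked points on either side. The Fibonacci modular functor \cite{BHMV,BK}, with all marked points labelled $\tau$, gives a vector space $V$ and a representation $\rho:\Gamma\to PGL(V)$. We use four standard properties. \medskip

(i) (Sewing.) For a multicurve $C$ we have $V=\bigoplus_\ell V(C,\ell)$, summed over labellings $\ell:C\to\{1,\tau\}$. Each summand is the tensor product of the spaces of the complementary pieces, naturally under diffeomorphisms. A piece with $j$ ends labelled $\tau$ has a space of dimension $1,0,1,1,2,3,5,\ldots$ for $j=0,1,2,\ldots$. We write $V(C)$ for the summand in which every label is $\tau$. \medskip

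(ii) The restriction $\rho|_P$ lifts to a linear representation, since the mapping class group of the sphere with $n$ boundary circles is $P\times\zz^n$. We fix such a lift. Then $T_\gamma$ acts on $V(\gamma,1)$ and $V(\gamma,\tau)$ by fifth roots of unity $\mu_\gamma$ and $t\mu_\gamma$, where $t\neq1$ is independent of $\gamma$. Thus the $V(C,\ell)$ are the joint eigenspaces of the twist group $\zz^C$. \medskip

(iii) The theory is defined over $\qq(t)$. For $t=e^{\pm4\pi i/5}$ it is unitary and describes the physical anyons. The values $t=e^{\pm2\pi i/5}$ give the other Galois conjugates. \medskip

(iv) If $t=e^{\pm2\pi i/5}$ and $n=4$, then $\rho(P)$ is the Fuchsian triangle group $\Delta$ of type $(5,5,5)$, cf.\ \cite{DM}. Indeed, by the lantern relation the three basic twists can be rescaled to elements of $SL_2(\cc)$ with product $1$ and traces $-2\cos(\pi/5)$. \medskip

\noindent The augmented Teichm\"uller space $\overline{\Teich}$ is a union of connected strata $\Teich(C)$, in which the curves of $C$ are pinched, and $\overline{\Teich}/P=\mbar$ \cite{HK}. The stabiliser in $P$ of a point of $\Teich(C)$ is $\zz^C$. Let $K$ be the kernel of $P\to PGL(V)$; it is normal in $\Gamma$. Every labelling with at most one trivial label has $V(C,\ell)\neq0$, so $K\cap\zz^C=5\zz^C$. Hence
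$$M \ = \ \overline{\Teich}/K$$
is a connected complex manifold of dimension $n-3$, on which $\Gamma$ acts holomorphically, and $M/P=\mbar$. Near the image of a point of $\Teich(C)$, the quotient map raises one co-ordinate $z_\gamma$ to the fifth power for each $\gamma\in C$. The twist $T_\gamma$ multiplies $z_\gamma$ by $\zeta=e^{\pm2\pi i/5}$ and fixes the other co-ordinates. The sign depends only on orientation conventions. \emph{We work with the Galois conjugate $t=\zeta^{-1}$.}

Let $S_C\subset M$ be the image of the closure of $\Teich(C)$. The local description shows that $S_C$ is a connected component of the fixed locus of $\zz^C$. We have $fS_C=S_{fC}$ for $f\in\Gamma$, and comparing open strata gives
\begin{equation}\label{strata}
S_C=S_{C'} \quad\Longleftrightarrow\quad C'\in K\cdot C .
\end{equation}
If $D$ is a pants decomposition, $S_D$ is a point, denoted $x_D$. \medskip

A (polarised, complex) \emph{variation of Hodge structure} on $M\times V$ consists of a Hermitian form $h$ on $V$ and a smooth $h$-orthogonal splitting $V=\bigoplus_j E_j(x)$, subject to two conditions. First, $(-1)^jh$ is positive definite on $E_j$; these forms sum to the \emph{Hodge metric} $(\cdot,\cdot)$. Second, the trivial connexion decomposes as
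$$d \ = \ \nabla+\theta+\theta^*,$$
where $\nabla$ preserves each $E_j$, $\theta$ is a $(1,0)$-form with values in $\bigoplus\Hom(E_j,E_{j+1})$, and $\theta^*$ is its adjoint. Flatness implies \cite{Simpson} that $\nabla$ is the Chern connexion of a holomorphic structure on $E_j$, that $\theta$ is holomorphic, and that the operators $\theta_\xi$ for $\xi\in T_xM$ commute. It also gives the curvature:
\begin{equation}\label{curv}
\big(R^\nabla(\xi,\bar\xi)u,u\big) \ = \ |\theta_\xi u|^2-|\theta_\xi^*u|^2, \qquad u\in E_j .
\end{equation}

\begin{Stmt}{Theorem}\label{godfard} \textup{(Godfard \cite{G1,G2})}
There is a variation of Hodge structure on $M\times V$ such that $P$ preserves $h$, and $gE_j(x)=E_j(gx)$ for all $g\in P$.
\end{Stmt}

\noindent Godfard works on the orbifold obtained from $\mbar$ by extracting fifth roots along the boundary, of which $M$ is an orbifold cover. He proves in \cite{G1} that the Fibonacci local system on it is rigid, so that Simpson's theorem applies. A proof for all modular functors is given in \cite{G2}. We need the following refinement, which is proved in Section 4.

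\begin{Stmt}{Proposition}\label{ks}
After shifting the indices, and changing the sign of $h$ if necessary:

(a) $E_j=0$ unless $0\leq j\leq (n-2)/2$, and $E_0$ has rank one;

(b) $E_0(x)\subset V(C)$ for every multicurve $C$ and every $x\in S_C$;

(c) $\rho(f)E_j(x)=E_j(fx)$ for every $f\in\Gamma$;

(d) the Kodaira--Spencer map $\theta:TM\to\Hom(E_0,E_1)$ is an isomorphism.
\end{Stmt}

\section{Ahlfors--Schwarz}

If only $E_0$ and $E_1$ are non-zero, property (d) makes $x\mapsto E_0(x)$ a local isometry to a complex ball, and completeness makes it bijective. This is the classical argument of \cite{DelMos}. For six and eight anyons the Hodge numbers are $(1,3,1)$ and $(1,5,6,1)$ \cite{G2}, so the period map is far from being open. Nevertheless it remains injective.

\begin{Stmt}{Theorem}\label{torelli}
Let $M$ be any connected complex manifold with a variation of Hodge structure $V=E_0\oplus E_1\oplus E_2\oplus E_3$ on a trivial bundle. Suppose that $\rk E_0=1$ and that $\theta:TM\to\Hom(E_0,E_1)$ is an isomorphism. Suppose also that a group $G$ acts holomorphically and cocompactly on $M$, and linearly on $V$, preserving $h$ and the variation. Then $x\mapsto E_0(x)$ is injective, and the fixed locus of any subgroup of $G$ is empty or contractible.
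\end{Stmt}

\noindent We allow $E_2$ and $E_3$ to vanish. Give $TM$ the Hermitian metric of $\Hom(E_0,E_1)$, so that $|\theta_\xi e|=|\xi|\,|e|$ for $e\in E_0$. This metric is $G$-invariant, hence complete. The main estimate is a maximum principle in the manner of Ahlfors' proof of the Schwarz lemma.

\begin{Stmt}{Proposition}\label{schwarz}
Under these hypotheses, $|\theta_\xi u|\leq|\xi|\,|u|$ for all $u\in E_2$.
\end{Stmt}

\begin{Pf}
Let $\mu$ be the supremum of $|(\theta_\xi u,w)|$ over points $x$ and unit vectors $\xi\in T_xM$, $u\in E_2(x)$, $w\in E_3(x)$. We may assume $\mu>0$. By cocompactness the supremum is attained. At a maximum put $A=\theta_\xi$ and adjust the phase of $w$, so that
$$Au=\mu w,\qquad A^*w=\mu u .$$
Let $e\in E_0(x)$ be a unit vector. Then $|Ae|=1$ and $A^*Ae=e$.

Extend $\xi$, $u$ and $\phi=(\cdot,w)$ to local holomorphic sections of $TM$, $E_2$ and $E_3^*$ whose covariant derivatives vanish at $x$. The function
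$$\psi \ = \ \log|\phi(\theta_\xi u)|^2-\log|\xi|^2-\log|u|^2-\log|\phi|^2$$
has a local maximum at $x$, and its first term is pluriharmonic. Write $R(s)$ for the expression (\ref{curv}) evaluated on a unit vector $s$. Since $TM\cong\Hom(E_0,E_1)$ holomorphically and isometrically, at $x$ we have
\begin{align*}
0 \ \geq \ \partial\bar\partial\psi(\xi,\bar\xi) \ &= \ \big(R(Ae)-R(e)\big)+R(u)-R(w)\\
&= \ \big(|A^2e|^2-2\big)+\big(\mu^2-|A^*u|^2\big)+\mu^2 .
\end{align*}
It therefore suffices to show that $|A^*u|\leq|A^2e|$. Every unit vector of $E_1(x)$ has the form $\theta_\eta e$ with $|\eta|=1$. Since $\theta_\eta$ commutes with $A$,
$$\mu\,|(\theta_\eta e,A^*u)| \ = \ |(A^2\theta_\eta e,w)| \ = \ |(\theta_\eta A^2e,w)| \ \leq \ \mu\,|A^2e|,$$
where the last step is the definition of $\mu$. This gives the required inequality, and so $\mu\leq1$.
\end{Pf}

\noindent A complete spacelike submanifold of maximal dimension in a pseudo-hyperbolic space is a graph \cite{Mess,SST}. We adapt that argument. The manifold $M$ is too small for it when $E_3\neq0$, but the estimate allows us to thicken $M$ in the directions of $E_3$. \medskip

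\begin{Pf}[Proof of (\ref{torelli})]
The form $h$ has negative index $\nu=\dim M+\rk E_3$. Consider
$$\widehat M \ = \ \{(x,v)\in M\times V \ | \ v\in E_0(x)\oplus E_3(x),\ h(v,v)=1\}.$$
This is a closed, connected submanifold of real dimension $2\nu+1$, and the circle acts on it by scaling $v$. Write a tangent vector as $(\xi,\dot v)$, where $\xi$ is the $(1,0)$-part of $\dot x$, and call it \emph{horizontal} if $h(\dot v,v)=0$. The real part of $h(\dot v,v)$ always vanishes, so the horizontal vectors form a distribution of rank $2\nu$, transverse to the circle orbits.

Put $v=v_0+v_3$, so that $|v_0|^2-|v_3|^2=1$. Then
$$\dot v \ = \ v'+\theta_\xi v_0+\theta_\xi^*v_3,\qquad v'=\nabla v\in E_0\oplus E_3,$$
and the last two terms lie in $E_1$ and $E_2$. For a horizontal vector, $v'$ lies in the $h$-orthogonal complement of $v$ in $E_0\oplus E_3$, which is negative definite. By (\ref{schwarz}),
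\begin{equation}\label{spacelike}
-h(\dot v,\dot v) \ = \ -h(v',v')+|\xi|^2|v_0|^2-|\theta_\xi^*v_3|^2 \ \geq \ -h(v',v')+|\xi|^2 .
\end{equation}
The right side is positive for every non-zero horizontal vector.

Fix $x_0\in M$ and let $\|\cdot\|$ be the Hodge norm at $x_0$. Put $V_-=E_1(x_0)\oplus E_3(x_0)$, and let $\pi:\widehat M\to V_-$ send $(x,v)$ to the orthogonal projection of $v$. Since $\|d\pi(\xi,\dot v)\|^2\geq-h(\dot v,\dot v)$, the map $d\pi$ is injective on horizontal spaces. By dimension it is bijective on them, so a line segment in $V_-$ has a unique local horizontal lift through any point above it. Along such a lift, (\ref{spacelike}) bounds $|\xi|$ by the speed of the segment, so $x$ stays in a compact set. Also $\|v\|^2=1+2\|\pi(x,v)\|^2$ stays bounded. The lift therefore exists over the whole segment.

Lifting radial segments gives a diffeomorphism $\widehat M\cong V_-\times\pi^{-1}(0)$. Thus $\pi^{-1}(0)$ is a connected one-manifold. It contains the circle of unit vectors in $\{x_0\}\times E_0(x_0)$, so it equals that circle. If $E_0(x)=E_0(x_0)$ and $e$ is a unit vector in this line, then $\pi(x,e)=0$, and hence $x=x_0$. This proves injectivity.

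Now take any $x$ and a unit vector $e\in E_0(x)$. Lift the segment from $\pi(x,e)$ to $0$, starting at $(x,e)$, and project the lift to $M$. The resulting path ends at $x_0$, and is independent of $e$ by circle invariance. These paths define a contraction of $M$ which commutes with the stabiliser of $x_0$ in $G$. It restricts to a contraction of the fixed locus of any subgroup fixing $x_0$.
\end{Pf}

\noindent We return to the Fibonacci representation.

\begin{Stmt}{Theorem}\label{stab}
Let $4\leq n\leq9$ and let $C$ be a multicurve. If $f\in\Gamma$ and $\rho(f)$ preserves $V(C)$, then $f=gf'$ with $g\in K$ and $f'(C)=C$.
\end{Stmt}

\begin{Pf}
By (\ref{ks})(a) and (d), Theorem (\ref{torelli}) applies with $G=P$. The fixed locus of $\zz^C$ is therefore connected, and so equals $S_C$. Suppose $E_0(x)\subset V(C)$. Then $\zz^C$ preserves the line $E_0(x)$, and by injectivity it fixes $x$. Together with (\ref{ks})(b), this shows that
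$$S_C \ = \ \{x\in M \ | \ E_0(x)\subset V(C)\}.$$
By (\ref{ks})(c), if $\rho(f)$ preserves $V(C)$ then $fS_C=S_C$. Now apply (\ref{strata}).
\end{Pf}

\noindent The statement of (\ref{stab}) is invariant under Galois conjugation, so it also holds in the unitary theory. \medskip

\begin{Pf}[Proof of Theorem (A)]
We may assume that both factors of $W$ have dimension at least two, so $l,m\geq3$. If $c=1$ put $n=l+m$. If $c=\tau$ put $n=l+m+1$, the extra marked point lying at infinity. In either case $n\leq9$ and $V^{l+m}_c=V$, and the braid group acts projectively through $\Gamma$. Let $\gamma_1,\gamma_2$ be the curves enclosing the two registers; they coincide if $c=1$.

If $a=b=\tau$, then $W=V(C)$ for $C=\{\gamma_1,\gamma_2\}$. Otherwise we may suppose $a=1$. Then $W=V(\gamma_1,1)$ is the orthogonal complement of $V(C)$ for $C=\{\gamma_1\}$. In both cases a leakage-free braid preserves $V(C)$. By (\ref{stab}) it acts, up to a phase, as a mapping class $f'$ preserving $C$.

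By sewing, $W$ is the tensor product of the spaces of the components of the complement of $C$. Two of these spaces are $V^l_a$ and $V^m_b$. If there is a third component, it is a pair of pants and its space is a line. The class $f'$ preserves or exchanges the first two components, so by naturality it is not entangling.
\end{Pf}

\noindent For six anyons of trivial total charge, the stabiliser of $\gamma_1$ is generated by $\sigma_1,\sigma_2,\sigma_4,\sigma_5$ and the half twist on all six strands. Up to phases, the leakage-free gates exhibited in \cite{Cui} are therefore the only ones.

\section{Kodaira--Spencer}

It remains to prove (\ref{ks}). Everything will be deduced from the one-dimensional boundary strata of $\mbar$, and $n\geq4$ is now arbitrary.

Let $Q$ be a multicurve with $n-4$ components. Its complement consists of a four-holed sphere $Y$ and some pairs of pants. Let $F\cong\pp^1$ be the corresponding closed stratum of $\mbar$. The map $S_Q\to F$ is branched to order five over three points, so the universal cover $\mathbb{H}$ of $S_Q$ uniformises the $(5,5,5)$ orbifold. Consider a Hermitian line bundle on $S_Q$ whose Chern form is invariant under the stabiliser of $Q$ in $P$. Its \emph{degree} will mean the integral of that form over $F$, which is the usual parabolic degree. For instance, $\deg TS_Q=2-3\cdot\frac45=-\frac25$.

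The group $\zz^Q$ fixes $S_Q$ pointwise, so each of its eigenspaces $V(Q,\ell)$ is a sub-variation over $S_Q$. These have dimension at most two. Those of dimension one are flat, and have degree zero.

\begin{Stmt}{Proposition}\label{block}
Suppose $U=V(Q,\ell)$ has dimension two. Then over $S_Q$ it is a sum of line bundles $U'\subset E_j$ and $U''\subset E_{j+1}$, for some $j$. The map $\theta:TS_Q\to\Hom(U',U'')$ is an isomorphism, and $\deg U'=\frac15$. At a point $x_D$ with $D=Q\cup\{\gamma\}$, the lines $U'$ and $U''$ are those on which $\gamma$ has label $\tau$ and $1$ respectively.
\end{Stmt}

\begin{Pf}
All four ends of $Y$ are labelled $\tau$. By (iv), the twists in $Y$ act on $\pp(U)$ through $\Delta$, so $h|_U$ is indefinite and $U$ splits into two Hodge lines. These are not constant, since $\Delta$ has no fixed point in $\pp(U)$. Hence $\theta|_U\not\equiv0$ and their indices are consecutive.

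The line $U'$ defines a non-constant, equivariant, holomorphic map from $\mathbb{H}$ to a disc preserved by $\Delta$, with derivative $\theta$. It descends to a map between two $(5,5,5)$ orbifolds. These have the same negative Euler characteristic, so the map is unramified by Riemann--Hurwitz. Thus $TS_Q\cong\Hom(U',U'')$. Since $U'\otimes U''$ is flat, $-2\deg U'=-\frac25$.

At $x_D$ the lines $U'$ and $U''$ are the eigenlines of $T_\gamma$. This twist acts on $TS_Q$ by $\zeta$. It acts on $\Hom(U',U'')$ by $t^{-1}=\zeta$ if $U'$ has label $\tau$, and by $\zeta^{-1}$ otherwise. Equivariance of $\theta$ excludes the second case.
\end{Pf}

\begin{Pf}[Proof of (\ref{ks})(a)--(c)]
A \emph{state} is a pants decomposition $D$ with a labelling $\ell$ such that $V(D,\ell)\neq0$. This space is a one-dimensional eigenspace of $\zz^D$, so it lies in $E_j(x_D)$ for some $j=j(D,\ell)$. Let $d(D,\ell)$ be half the number of pairs of pants having at least one trivial label. Call two states \emph{adjacent} if they contain a common multicurve $Q$ as above, and their labellings agree on $Q$.

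Adjacent states have the same value of $j-d$. If $V(Q,\ell|_Q)$ has dimension two, this follows from (\ref{block}): changing the label of the curve in $Y$ from $\tau$ to $1$ raises both $j$ and $d$ by one. If it has dimension one, the two states have the same $j$. They also have the same $d$. Indeed, however $Y$ is cut, it contains one pair of pants of type $(\tau,\tau,\tau)$ if three of its ends are labelled $\tau$, and none if fewer are.

Any two states are joined by a chain of adjacencies. To see this, suppose some curve has label $1$. The dual tree is connected and the marked points have label $\tau$, so some such curve $\gamma$ bounds a pair of pants of type $(1,\tau,\tau)$. If its other side also has this type, change the label of $\gamma$ to $\tau$. If its other side has type $(1,1,1)$, replace $\gamma$ by a curve separating the two ends labelled $\tau$; the new curve has label $\tau$. Either step reduces the number of trivial labels. Finally, the states with no trivial label are all joined, because the pants graph is connected.

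After a shift we therefore have $j=d$. There are $n-2$ pairs of pants, so $0\leq j\leq(n-2)/2$. Moreover $d=0$ exactly when there is no trivial label, and $d=1$ exactly when there is one. Writing $\ell_\gamma$ for the labelling which is trivial only on $\gamma$, we obtain
\begin{equation}\label{cusp}
E_0(x_D)=V(D),\qquad E_1(x_D)=\bigoplus_{\gamma\in D}V(D,\ell_\gamma).
\end{equation}
This proves (a), in agreement with the Hodge numbers in \cite{G2}. For $x\in S_C$, the line $E_0(x)$ lies in an eigenspace of $\zz^C$. That eigenspace is constant since $S_C$ is connected, and taking $x=x_D$ with $D\supset C$ gives (b).

A $P$-invariant subspace of $V$ is, for each $D$, a sum of lines $V(D,\ell)$. By (iv) it meets each $V(Q,\ell)$ in zero or in the whole summand. The chains of adjacencies now show that $V$ is irreducible under $P$. An irreducible local system on a smooth quasi-projective variety, here $M_{0,n}$, underlies at most one polarisable variation of Hodge structure up to shift (\cite{Deligne}, Proposition 1.13). For $f\in\Gamma$, the splitting $\rho(f)^{-1}E_j(fx)$ is another $P$-equivariant variation. (Its polarisation is $P$-invariant up to positive scalars, and these are trivial because $P$ is generated by twists, which act with finite order.) It has the same ranks as the original, so the two coincide. This is (c).
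\end{Pf}

\begin{Pf}[Proof of (\ref{ks})(d)]
By (\ref{cusp}), $E_1$ has rank $n-3=\dim M$. Hence $\det\theta$ is an invariant holomorphic section of the $P/K$-equivariant line bundle
$$\mathcal{L} \ = \ \det\Hom(E_0,E_1)\otimes(\det TM)^{-1}.$$
The tangent space at $x_D$ is the sum of the tangent lines to the curves $S_{D\setminus\{\gamma\}}$. By (\ref{block}), $\theta$ maps these onto the lines $\Hom(V(D),V(D,\ell_\gamma))$. So $\det\theta$ is not identically zero.

We claim that $\mathcal{L}$ has degree zero on every $S_Q$. By (\ref{block}) and (\ref{cusp}), over $S_Q$ we have
$$E_0=V(Q)',\qquad E_1=V(Q)''\oplus\bigoplus_{\gamma\in Q}L_\gamma,\qquad L_\gamma=E_1\cap V(Q,\ell_\gamma).$$
The summand $\Hom(V(Q)',V(Q)'')$ is isomorphic to $TS_Q$. The normal bundle of $S_Q$ is a sum of line bundles $N_\gamma$, one for each $\gamma\in Q$. Here $N_\gamma^{5}$ is pulled back from the normal bundle of a boundary divisor of $\mbar$, which is the tensor product of the two tangent lines at the node. We compare $N_\gamma$ with $\Hom(E_0,L_\gamma)$.
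\begin{itemize}
\item Suppose $\gamma$ bounds $Y$. Then $V(Q,\ell_\gamma)$ has dimension one, so $\deg\Hom(E_0,L_\gamma)=-\frac15$. One branch of the node lies on the moving component, and a tangent line bundle over $\overline{M}_{0,4}$ has degree $-1$. So $\deg N_\gamma=-\frac15$ as well.
\item Suppose $\gamma$ does not bound $Y$. Then $V(Q,\ell_\gamma)$ has dimension two and $L_\gamma=V(Q,\ell_\gamma)'$, so $\deg\Hom(E_0,L_\gamma)=0$. Both branches of the node lie on rigid components, so $\deg N_\gamma=0$.
\end{itemize}
The claim follows by summing.

Point stabilisers in $P/K$ have exponent dividing five, so $\mathcal{L}^5$ and its section $(\det\theta)^5$ descend to $\mbar$. The descended bundle has degree zero on all one-dimensional strata, and these span $H_2(\mbar;\qq)$ \cite{Keel}. The zero divisor of the section is thus effective and numerically trivial on a projective variety. Hence it is empty.
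\end{Pf}

\section{Temperley--Lieb}

All the two-dimensional summands in the last section carried the same projective representation. At higher levels they need not: a power of a twist can be scalar on one summand and non-scalar on another. This is enough to prove (B).

Write $k+2=4s$, where $s\geq3$ is odd, and put
$$q=e^{2\pi i/4s},\qquad [j]=\frac{\sin(\pi j/4s)}{\sin(\pi/4s)},\qquad b=2s-2 .$$
We label charges by twice their spin, and recall the path model for the Jones representations \cite{Wenzl,Wang}. The space $V^n_c$ has an orthonormal basis of paths $0=p_0,p_1,\ldots,p_n=c$ in $\{0,\ldots,k\}$ with steps $\pm1$. Here $p_i$ is the charge of the first $i$ anyons. Up to an overall phase, the generator $\sigma_i$ acts as $q-(1+q)\Pi_i$, where $\Pi_i$ changes only $p_i$. The operator $\Pi_i$ vanishes if $p_{i-1}\neq p_{i+1}$. If $p_{i-1}=p_{i+1}=x$, it is the orthogonal projection onto the line spanned by
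$$\big(\sqrt{[x]},\sqrt{[x+2]}\,\big)$$
in the basis $p_i=x-1,\,x+1$.

The full twist on the first $i$ strands acts, up to a phase, by $q^{p_i(p_i+2)/4}$. The braid $J_i=\sigma_{i-1}\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_{i-1}$ is the quotient of two consecutive full twists. It is therefore diagonal, with eigenvalue depending only on $i$, $p_{i-1}$ and $p_i$. When $p_{i-1}=x$ it is a multiple of $\mathrm{diag}(1,q^{x+1})$ in the same basis.

\begin{Stmt}{Proposition}\label{cz}
On a path with $p_i=b$, the braid
$$\beta_i \ = \ J_i^{s}\,\sigma_i^{2s}\,J_i^{-s}\,\sigma_i^{-2s}$$
acts by $-1$ if $p_{i-1}=p_{i+1}=b+1$, and by $+1$ otherwise.
\end{Stmt}

\begin{Pf}
Fix all entries of the path other than $p_i$. The corresponding paths span a space preserved by $J_i$ and $\sigma_i$. If $p_{i-1}\neq p_{i+1}$, this space is a line and the commutator is trivial.

If $p_{i-1}=p_{i+1}=b-1$, the eigenvalues of $J_i^s$ have ratio $q^{2s(s-1)}$. This equals $1$ because $s$ is odd, so the commutator is again trivial.

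If $p_{i-1}=p_{i+1}=b+1=2s-1$, the ratio is $q^{2s^2}=-1$. Moreover $[2s-1]=[2s+1]$, so $\Pi_i$ projects onto the span of $(1,1)$. Thus $\sigma_i^{2s}$ fixes $(1,1)$ and multiplies $(1,-1)$ by $q^{2s}=-1$. Therefore
$$J_i^s \ \propto \ \begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \sigma_i^{2s} \ = \ \begin{pmatrix}0&1\\1&0\end{pmatrix},$$
and these matrices anticommute.
\end{Pf}

\begin{Pf}[Proof of Theorem (B)]
Put $l=b+2$. The subspace $V^l_b\otimes V^l_b\subset V^{2l}_0$ is spanned by the paths with $p_l=b$, and by sewing its two factors correspond to the two halves of a path. Each of $p_{l-1}$ and $p_{l+1}$ takes both values $b\pm1$. By (\ref{cz}), $\beta_l$ preserves this subspace and acts on it as $1-2\,\Pi\otimes\Pi'$, where $\Pi$ and $\Pi'$ are proper non-zero projections. This gate is entangling.

Next take $n=b+2N$ anyons of total charge $b$. Let the code be spanned by the paths with
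$$p_b=p_{b+2}=\cdots=p_{b+2N}=b .$$
Then $p_i=i$ for $i\leq b$, and the $N$ entries $p_{b+2j-1}=b\pm1$ are free. They identify the code with $(\cc^2)^{\otimes N}$. For $i=b+2j-1$, the braids $\sigma_i$ and $J_i$ preserve the code and act only on the $j$-th qubit. Their eigenvalue ratios are $-q=q^{2s+1}$ and $q^{2s-1}$, both of order $4s\geq12$. Their axes in $SO(3)$ are distinct, because $[b]$ and $[b+2]$ are non-zero. No proper closed subgroup of $SO(3)$ contains two such rotations, so they generate a dense group of one-qubit gates.

For $1\leq j<N$, the braid $\beta_{b+2j}$ preserves the code and acts as the controlled-$Z$ gate on qubits $j$ and $j+1$. These gates and the one-qubit gates together generate $PU(2^N)$ \cite{Barenco}, which proves density.
\end{Pf}

\noindent For fixed $k$, each of these gates has length $O(N)$. The smallest case is $k=10$, where $J_6^3\sigma_6^6J_6^{-3}\sigma_6^{-6}$ entangles two registers of six anyons without leakage.

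For Fibonacci anyons, Proposition (\ref{ks}) holds for every $n$, and the bound $n\leq9$ was used only to ensure that $E_j=0$ for $j\geq4$. To extend (A) to registers of all sizes, it would be enough to answer the following.

\begin{Stmt}{Question}
\upshape Does the conclusion of (\ref{torelli}) hold for the Fibonacci variation when $n\geq10$?
\end{Stmt}

\end{document}
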